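\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][proof]{\noindent{\bf #1:}\par}{\hfill$\square$\medskip}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}

\begin{document}
\sloppy

\begin{center}
{\large\bf Mixed classes of a spectral curve and the $x$--$y$ symmetry\\ in the Chow ring of the moduli space of curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract}:
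The invariant $F^{(g)}$ of a spectral curve is the degree of a tautological class on $\Mb_g$. We extend the $x$--$y$ symmetry to the whole class. For any compact curve with meromorphic $dx,dy$ without common zero, the $k$-dimensional part of the class attached to the projection $ax+by$ is a homogeneous polynomial of degree $k$ in $(a,b)$, up to an explicit multiple of $\lambda_g$. The case $k=0$ is the symmetry of $F^{(g)}$, with its exact correction.
\end{quote}

\section{Introduction}

The topological recursion \cite{EO1} starts from a compact Riemann surface with two functions $x,y$ and a kernel $B$. By taking residues at the zeros of $dx$, it produces differentials $W_n^{(g)}$ and numbers $F^{(g)}$. When the curve comes from a matrix model, these numbers give the large $N$ expansion of the free energy. The two functions play very different roles, yet the main theorem of Eynard and Orantin in \cite{EO2} asserts that
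\begin{equation}\label{EOsym}
F^{(g)}(x,y)=F^{(g)}(y,x).
\end{equation}

This statement has since been made more precise. Examples in \cite{BS,BHLMR} showed that it can fail. It was restored in \cite{EO3}, for meromorphic $x$ and $y$, by adding to $F^{(g)}$ integrals of $W_1^{(g)}$ between the poles. The effect of the exchange on the $W_n^{(g)}$ was conjectured in \cite{BCGLS} and proved by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{A1}, who also treated logarithmic and degenerate curves \cite{A2,A3}. From their formula, Hock \cite{Hock} expressed the difference of the two sides of (\ref{EOsym}) through residues of lower correlators at the singularities of $x$ and $y$, logarithms being allowed.

These results are identities between intersection numbers. Indeed, by \cite{E2,DOSS},
\begin{equation}\label{Fdeg}
F^{(g)}(x,y)=\int_{\Mb_g}\Omega_g(dx,dy),
\end{equation}
where $\Omega_g$ is an explicit tautological class with components $\Omega_g^{[k]}$ in all dimensions $0\le k\le 3g-3$. Equation (\ref{EOsym}) only sees $k=0$. For $k>0$ the classes of $(x,y)$ and $(y,x)$ are in general different. In this paper we find the relation between them, for every $k$, in the Chow ring.

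\bigskip
{\bf Mixed classes}

We allow arbitrary meromorphic forms $dx,dy$ without common zero, on a curve of any genus. We prove that there are cycles $M^{(g)}_{i,j}$ of dimension $i+j$ on $\Mb_g$ such that, for generic $(a,b)$ and $ab'-a'b=1$,
\begin{equation}\label{intro}
\Omega_g(a\,dx+b\,dy,\;a'dx+b'dy)+(-1)^g\,\mathcal L_g(a,b)\,\lambda_g=\sum_{i,j\ge0}M^{(g)}_{i,j}\,a^ib^j .
\end{equation}
Here $\mathcal L_g$ is an explicit rational function, which is zero when $x$ and $y$ are meromorphic. The extreme coefficients $M^{(g)}_{k,0}$ and $M^{(g)}_{0,k}$ are the classes of $(x,y)$ and of $(y,x)$, completed by local terms at the poles (theorem \ref{main}). For $k=0$ they are one and the same coefficient, and this is the exact form of (\ref{EOsym}). We also treat marked points, and the transformations $(x,y)\to(f(x),y/f'(x))$. For general nonlinear Hamiltonians in place of $ax+by$, we show that polynomiality is false.

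Our guide was the mirror curve of a toric Calabi--Yau threefold. There the recursion computes equivariant Gromov--Witten invariants \cite{FLZ}, with equivariant parameters $(a,b)$, so that polynomiality is natural. The proof uses no such geometry. We show that the left hand side of (\ref{intro}) has no pole on $\C^2\setminus\{0\}$. A pole could arise when two branch points collide, or when a branch point meets a pole of $dx$ or $dy$. The first case is controlled by Pixton's relations \cite{PPZ,J1}, and the second by Mumford's formula \cite{Mu}.

The idea of reducing a degeneration to the $A_2$ singularity is taken from Milanov \cite{Mi} and, for classes, from Janda \cite{J2}. Limits of the $W_n^{(g)}$ in families are studied in \cite{BBCKS,A3}. Relations coming from particular collisions with a pole appear in \cite{KN,CGG}, and Genlik and Janda \cite{GJ} have deduced them from Pixton's. We prove directly the local statement that we need.

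\section{The class of a spectral curve}

We write $\chi=2g-2+n$ and always assume $\chi>0$. All classes lie in the tautological subring of the Chow ring of $\Mb_{g,n}$ with complex coefficients, which is a finite dimensional vector space. The component of dimension $k$ of a class $C$ is $C^{[k]}$. The map $\pi$ forgets the last marked point, $\kappa_j=\pi_*\psi_{n+1}^{j+1}$, and the $\lambda_j$ are the Chern classes of the Hodge bundle. For a series $F(u)=F(0)\exp(-\sum_{j\ge1}c_ju^j)$ we set
\begin{equation}
\K_{g,n}[F]=F(0)^{-\chi}\exp\Big(\sum_{j\ge1}c_j\kappa_j\Big).
\end{equation}

In this section $\U$ is any Riemann surface, possibly open or disconnected. It carries a {\em kernel} $B$, that is, a symmetric bidifferential whose only pole is a double pole on the diagonal with biresidue $1$. The {\em standard kernel} of a coordinate $w$ is $dw\,dw'/(w-w')^2$.

A pair $(\xi,\eta)$ of meromorphic 1-forms is {\em regular} if $\xi$ has finitely many zeros, all simple, and $\eta$ is finite and non-zero at each of them. These zeros are the {\em branch points}. At a branch point $q$, choose a coordinate with $\xi=\zeta\,d\zeta$, and define the formal Gaussian integrals
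\begin{gather}
L_q\Big(\sum_m\phi_m\zeta^md\zeta\Big)(u)=\sum_j(2j-1)!!\,\phi_{2j}\,u^j,\\
E_{qq'}(u,u')=L_q\otimes L_{q'}\Big(B-\delta_{qq'}\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}\Big).
\end{gather}

\begin{definition}
For 1-forms $\phi_1,\dots,\phi_n$ holomorphic near the branch points,
\begin{equation}\label{def}
\Omega_{g,n}(\xi,\eta;\phi_1,\dots,\phi_n)=\sum_{\Gamma,\,q}\frac{\iota_{\Gamma*}}{|{\rm Aut}\,\Gamma|}
\prod_{v}\K_{g_v,n_v}[L_{q}\eta]\prod_{e}E_{qq'}(\psi,\psi')\prod_{i=1}^n(L_q\phi_i)(\psi_i).
\end{equation}
Here $\Gamma$ runs over stable graphs of type $(g,n)$, with gluing map $\iota_\Gamma$, and $q$ runs over maps from the vertices to the branch points. Each vertex $v$, edge $e$ and leg $i$ uses the branch points of the adjacent vertices.
\end{definition}

The signs of the coordinates $\zeta$ cancel. Only finitely many Taylor coefficients occur, so the product $\phi_1\cdots\phi_n$ may be replaced by any $n$-differential $\phi$, which we call the {\em insertion}. We write $\Omega_g=\Omega_{g,0}$.

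We take $\frac12\int_{\bar z}^zB(z_0,\cdot)/((y(z)-y(\bar z))dx(z))$ as recursion kernel, where $\bar z$ is the point conjugate to $z$. The theorem of \cite{E2,DOSS} then reads
\begin{equation}\label{eyn}
W_n^{(g)}(z_1,\dots,z_n)=(-1)^n\int_{\Mb_{g,n}}\Omega_{g,n}\big(dx,dy;B(\cdot,z_1),\dots,B(\cdot,z_n)\big).
\end{equation}

\subsection{Elementary identities}

\begin{lemma}\label{elem}
(a) One has $\Omega_{g,n}(\dots,f\xi)=\psi_n\,\Omega_{g,n}(\dots,df)$. If $\xi=dx$, adding $R(x)dx$ to $\eta$ near a branch point does not change $\Omega_{g,n}$.

(b) For non-zero constants $\alpha,\beta$,
\[
\Omega^{[k]}_{g,n}(\alpha\xi,\beta\eta;\phi)=\alpha^k(\alpha\beta)^{-\chi}\,\Omega^{[k]}_{g,n}(\xi,\eta;\phi).
\]

(c) For $\eta_s=\eta+s\theta$,
\[
\partial_s\Omega_{g,n}(\xi,\eta_s;\phi)=-\pi_*\big(\psi_{n+1}\,\Omega_{g,n+1}(\xi,\eta_s;\phi,\theta)\big).
\]

(d) Let $\U$ be a disjoint union of open sets $\U_\mu$, let $B_\mu$ be any kernel on $\U_\mu$, and let $\Omega^\mu$ be the class computed with $(\U_\mu,B_\mu)$. Then
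\begin{equation}\label{glue}
\Omega_{g,n}(\phi)=\sum_{\Gamma,\,\mu}\frac{\iota_{\Gamma*}}{|{\rm Aut}\,\Gamma|}\Big(\bigotimes_v\Omega^{\mu(v)}_{g_v,n_v}\Big)\Big(\phi\,\prod_e(B-\delta_{\mu\mu'}B_\mu)\Big),
\end{equation}
where each half-edge carries one variable. The edge factors are holomorphic.
\end{lemma}

\begin{pf}
(a) On monomials one checks $L_q(f\xi)=u\,L_q(df)$. The form $R(x)dx$ contains only odd powers of $\zeta$, so $L_q$ kills it.

(b) Rescaling $\eta$ gives $\beta^{-\chi}$. Rescaling $\xi$ changes $(L_q\phi)(u)$ into $\alpha^{-1/2}(L_q\phi)(u/\alpha)$. This multiplies the part of codimension $\nu$ by $\alpha^{g-1-\nu}=\alpha^{k-\chi}$.

(c) From $\kappa_j=\pi^*\kappa_j+\psi_{n+1}^j$ we get $\K_{g,n+1}[F]=\pi^*\K_{g,n}[F]/F(\psi_{n+1})$. Hence a variation $\dot F$ changes $\K_{g,n}[F]$ by $-\pi_*(\psi_{n+1}\dot F(\psi_{n+1})\K_{g,n+1}[F])$. Apply this at each vertex, and use $\psi_{n+1}\pi^*\psi_h=\psi_{n+1}\psi_h$ for the other half-edges $h$. The graphs which become unstable when the last leg is removed are killed by $\psi_{n+1}$.

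(d) On each edge of (\ref{def}) write $B=(B-\delta_{\mu\mu'}B_\mu)+\delta_{\mu\mu'}B_\mu$, and attach the subtraction in $E_{qq}$ to the second term. Expand, and group the terms according to the graph obtained by contracting the edges of the second kind.
\end{pf}

Let $d\Phi=y\,dx$. We have $\Res_{z\to q}\Phi(z)L_qB(\cdot,z)=L_q(y\,dx)$. So (\ref{eyn}), (a), (b), and (c) with $\theta=dy$ give
\[
(2-2g)F^{(g)}=\sum_q\Res_q\Phi\,W_1^{(g)}=-\int\psi_1\,\Omega_{g,1}(dx,dy;dy)=(2-2g)\int\Omega_g(dx,dy).
\]
This is (\ref{Fdeg}), for $g\ge2$.

\subsection{Collisions}

We say that $\eta$ {\em dominates} $\xi$ on $\U$ if, in local coordinates,
\begin{equation}
\eta=\frac{dz}{Q(z)},\qquad \xi=P(z)\,\eta,
\end{equation}
with $P$ and $Q$ holomorphic, having finitely many zeros in all. We then allow the insertions $\phi=f(z_1,\dots,z_n)\,\eta(z_1)\cdots\eta(z_n)$ with $f$ holomorphic. They include all holomorphic insertions. In a {\em family} of such data, $P,Q,f,B$ depend holomorphically on parameters, and the zeros of $PQ$ stay, locally in the parameters, in a compact subset of $\U$.

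The data are {\em generic} if the zeros of $P$ are simple and are not zeros of $Q$. In that case $(\xi,\eta)$ is regular, and we define the {\em completed class}
\begin{equation}\label{comp}
\Ob_{g,n}=\Omega_{g,n}+(-1)^g\lambda_g\sum_{Q(p)=0}\ \Res_{z\to p}\frac{Q'(z)^{2g}f(z,\dots,z)}{P(z)\,Q(z)}\,dz .
\end{equation}
If $p$ is a multiple zero of $Q$ and $g\ge1$, the residue is zero. If $p$ is a simple zero and $\phi=\phi_1\cdots\phi_n$, the residue is
\begin{equation}\label{simple}
\frac{\prod_i\Res_p\phi_i}{\Res_p\xi\;(\Res_p\eta)^{\chi}} .
\end{equation}

\begin{theorem}\label{ext}
The class $\Ob_{g,n}$ extends in a unique way to all data in which $\eta$ dominates $\xi$, so as to be holomorphic in every family. It is independent of the coordinates, and depends only on a neighbourhood of the zeros of $PQ$. It satisfies (b), (c) and (d) of lemma \ref{elem}, where in (c) the ratio $\theta/\eta$ is holomorphic.
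\end{theorem}

\begin{pf}
When the zeros of $PQ$ are simple, the three identities follow from (\ref{simple}). For (b), $\lambda_g$ has dimension $\chi-1$. For (c), $\pi_*(\psi_{n+1}\lambda_g)=\chi\lambda_g$. For (d), the added term vanishes as soon as the insertion is holomorphic in one variable, so it only occurs in graphs without edges.

\smallskip
{\bf A single collision.} Consider a family whose general member is generic. Suppose that at the central parameter $PQ$ has one double zero and all its other zeros are simple. We treat two cases.

(i) The double zero is a double zero of $P$. A primitive of $\xi$ is then a deformation of $z^3$. By \cite{CFU} there is a coordinate $w$, holomorphic in the parameters, such that
\[
\xi=(w^2-\tau)\,dw .
\]
We set $\eta_0=dw$.

(ii) It is a simple zero of both $P$ and $Q$. Put the zero of $Q$ at $z=0$. Then $\xi=d(zG(z)-\tau\log z)$, with $\tau=0$ and $G(0)\ne0$ at the central parameter. We solve $zh-\tau\log h=zG+c$ for a constant $c$ and a bounded holomorphic function $h$ on a small disc. At the centre, $(h,c)=(G,0)$ is a solution, and the linearisation $(\dot h,\dot c)\mapsto z\dot h-\dot c$ is an isomorphism of Banach spaces. By the implicit function theorem we get a coordinate $w=zh$, holomorphic in the parameters, such that
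\[
\xi=(w-\tau)\,\frac{dw}{w}.
\]
We set $\eta_0=dw/w$.

In both cases we regard $\tau$ as an independent parameter, and we must show that $\Ob_{g,n}$ is holomorphic at $\tau=0$. Apply (\ref{glue}) with one disc around the colliding pair, carrying the standard kernel of $w$, and one disc around each other zero. The completed class depends on $f$ only modulo a fixed power of $PQ$ in each variable. By Weierstrass division, $f$ can thus be replaced by a polynomial whose coefficients are holomorphic in the parameters. So it is enough to treat the first disc alone, with monomial insertions. If $\eta=\eta_0$, this is done in lemmas \ref{airy} and \ref{gamma} of appendix A.

In general $\eta=U\eta_0$ for a unit $U$. By (b), and after shrinking, we may assume $|U-1|<1/2$. Put $\eta_s=\eta_0+s(\eta-\eta_0)$. The class $\Ob_{g,n}(\xi,\eta_s;\phi)$ is holomorphic for $|s|<2$ and small $\tau\neq0$. By (c) and the case $\eta=\eta_0$, all its $s$-derivatives at $s=0$ are holomorphic at $\tau=0$. Its negative Laurent coefficients in $\tau$ therefore vanish for all $s$, and in particular for $s=1$.

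\smallskip
{\bf Any family.} Take a small disc around each zero of $PQ$ at the central parameter. In each disc write $P=P_0\prod_i(z-q_i)$ and $Q=Q_0\prod_j(z-p_j)$, where $P_0,Q_0$ are units, holomorphic in the parameters. Now let the $q_i$ and $p_j$ be additional free parameters.

The expression (\ref{comp}) is holomorphic outside the hyperplanes $q_i=q_j$ and $q_i=p_j$, since its last term is a contour integral. By the first part, it extends across every point where exactly two roots coincide. The remaining set has codimension at least $2$, so the class extends everywhere. It is symmetric in the $q_i$ and in the $p_j$ of each disc. Hence it is holomorphic in the coefficients of the Weierstrass polynomials, and we restrict it to the given family.

The central value is the limit of (\ref{comp}) when the roots of the central data alone are moved, so it does not depend on the family. It is therefore also the limit of (\ref{comp}) along any holomorphic arc of generic data. The remaining assertions follow by continuity from the case where $PQ$ has simple zeros.
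\end{pf}

\subsection{The contribution of a pole}

Let $\eta$ have a pole of order $m$ at $p$, and let $\xi$ have a pole of order $m'<m$ there. By $m'=0$ we mean that $\xi$ is finite and non-zero at $p$. Choose a coordinate $w$ centred at $p$, with $\xi=dw$ if $m'=0$. We denote the Bernoulli numbers by ${\rm B}_{2g}$.

\begin{proposition}\label{pole}
On a small disc around $p$, with the standard kernel of $w$ and holomorphic insertions, the completed class is as follows.

(a) If $m=1$ and $\eta=\beta\,dw/w+\sum_j\theta_jw^jdw$, then $\Ob_{g,n}=0$ for $n\ge2$, and
\begin{align}
\Ob_{g,1}\Big(\sum_j\phi_jw^jdw\Big)&=(-1)^g\beta^{1-2g}\,\lambda_g\sum_j j!\,\phi_j\,\psi_1^j,\label{tail1}\\
\Ob_{g}&=(-1)^{g-1}\Big(\beta^{2-2g}\lambda_{g-1}+\beta^{1-2g}\lambda_g\sum_j j!\,\theta_j\,\kappa_j\Big).\label{tail0}
\end{align}

(b) If $(m,m')=(2,0)$ and $\eta\sim-t\,dw/w^2$, then $\Ob_{g,n}=\delta_{n,0}\,t^{2-2g}\,C_g$. Here $C_g$ is a universal zero-cycle of degree ${\rm B}_{2g}/(2g(2g-2))$.

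(c) In all other cases $\Ob_{g,n}=0$.
\end{proposition}

\begin{pf}
(a) If all $\theta_j$ vanish, set $\tau=0$ in lemma \ref{gamma} and rescale $\eta$. In general, multiply the $\theta_j$ by $s$ and expand in $s$ with lemma \ref{elem}(c). The classes with two or more holomorphic insertions vanish at $s=0$. So the only new term is the one linear in $s$ for $n=0$, and it gives (\ref{tail0}).

(b), (c) Let $m\ge2$. Pull back $\xi,\eta,\phi$ by $w\mapsto\rho w$, which preserves the kernel. Write the results as $\rho^{1-m'}\xi_\rho$, $\rho^{1-m}\eta_\rho$ and $\rho^n\phi_\rho$. The data $(\xi_\rho,\eta_\rho;\phi_\rho)$ form a family which includes $\rho=0$, and
\[
\Ob^{[k]}_{g,n}(\xi,\eta;\phi)=\rho^{e}\;\Ob^{[k]}_{g,n}(\xi_\rho,\eta_\rho;\phi_\rho),\qquad e=(1-m')k+(m+m'-2)\chi+n .
\]
If $m'\ge1$, then $e\ge(2m'-1)\chi-(m'-1)k>0$, because $k\le 3\chi/2$. If $m'=0$, then $e>0$ unless $m=2$ and $k=n=0$, in which case $e=0$. Letting $\rho\to0$ gives the claim, with $C_g=\Ob_g(dw,-dw/w^2)$.

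To find the degree, deform $dw$ to $d(w+\tau/w)$. For $\tau\ne0$ the data are generic and $\Ob_g=\Omega_g$. After rescaling, they are those of the Gaussian curve $x=z+1/z$, $y=1/z$. For this curve $F^{(g)}={\rm B}_{2g}/(2g(2g-2))$, see \cite{HZ,IKT}.
\end{pf}

The points of type (a) are those at which the logarithmic recursion of \cite{A2} adds poles to $W_1^{(g)}$.

\subsection{Examples}

{\bf The top component.} In the notation $\xi=dx$, $\eta=dy$, formula (\ref{def}) gives
\begin{equation}\label{top}
\Omega_g^{[3g-3]}=\sum_q\Big(\frac{d^2x}{dy^2}(q)\Big)^{g-1}\,[\Mb_g].
\end{equation}

\medskip\noindent
{\bf A branch point meeting a double pole.} Take $\xi=z\,dz$, $\eta=dz/(z-c)^2$ and the standard kernel. Let $K_\nu$ be the part of codimension $\nu$ of $\K_{g,n}[\sum_j(2j+1)!!\,u^j]$. By (\ref{glue}) and proposition \ref{pole}(b),
\[
\Ob_{g,n}(dz,\dots,dz)=\sum_\nu c^{2\chi-2\nu}K_\nu+\delta_{n,0}\,c^{2-2g}\,C_g .
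\]
Holomorphy at $c=0$ says that $K_\nu=0$ for $\nu>\chi$, except that $K_{3g-3}=-C_g$ on $\Mb_g$. These are the Kazarian--Norbury relations \cite{KN}, already proved in \cite{CGG,GJ}. For instance, on $\Mb_2$ the class $K_3=-69\kappa_3+\frac{63}2\kappa_1\kappa_2-\frac92\kappa_1^3$ has degree $1/240=-{\rm B}_4/8$.

\subsection{Summary of section 2}

As long as $\eta$ dominates $\xi$, the only singularities of $\Omega_{g,n}$ in a family are the multiples of $\lambda_g$ displayed in (\ref{comp}). This is a local fact. We now combine it with the compactness of the curve.

\section{Proof of the \texorpdfstring{$x$--$y$}{x-y} symmetry of the classes}

Let $\Sigma$ be a compact connected Riemann surface with any kernel $B$. Let $dx,dy$ be linearly independent meromorphic 1-forms {\em without common zero}. Their residues and periods are arbitrary. If there were a common zero, no pair of linear combinations of $dx,dy$ would be regular, and (\ref{def}) would not be defined.

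Let $D$ be the smallest effective divisor which bounds the poles of both forms. Let $D_1$ be the set of its points of multiplicity one. For $p\in D_1$ put $\alpha_p=\Res_p dx$ and $\beta_p=\Res_p dy$, and define
\begin{equation}\label{Lg}
\mathcal L_g(a,b)=\sum_{p\in D_1}\frac{N_p(a,b)}{\alpha_pa+\beta_pb},\qquad
N_p=\begin{cases}(a/\beta_p)^{2g-2}&\text{if }\alpha_p=0,\\ (b/\alpha_p)^{2g-2}&\text{if }\beta_p=0,\\ \big(-ab/(\alpha_p\beta_p)\big)^{g-1}&\text{otherwise.}\end{cases}
\end{equation}
Throughout this section
\begin{equation}
\xi=a\,dx+b\,dy,\qquad \eta=a'dx+b'dy,\qquad ab'-a'b=1 .
\end{equation}
On small discs around the zeros of the function $dx/dy$, the form $dy$ dominates $dx$. We denote by $\Ob_g(x,y)$ the completed class of $(dx,dy)$ on these discs.

\begin{theorem}\label{main}
For $g\ge2$ there are tautological cycles $M^{(g)}_{i,j}(x,y)$ of dimension $i+j$ on $\Mb_g$ such that, for $(a,b)$ outside finitely many lines,
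\begin{equation}\label{maineq}
\boxed{\ \Omega_g(\xi,\eta)+(-1)^g\,\mathcal L_g(a,b)\,\lambda_g=\sum_{i,j\ge0}M^{(g)}_{i,j}(x,y)\;a^ib^j\ }
\end{equation}
They satisfy
\begin{equation}\label{mainsym}
\boxed{\ M^{(g)}_{i,j}(x,y)=M^{(g)}_{j,i}(y,x),\qquad M^{(g)}_{k,0}(x,y)=\Ob^{[k]}_g(x,y)\ }
\end{equation}
\end{theorem}

\subsection{Preliminaries}

As sections of $K_\Sigma(D)$, the forms $dx$ and $dy$ have no common zero. The zeros of the section $\xi$ therefore form the fibre over $-b/a$ of the non-constant map $dx/dy:\Sigma\to\mathbb P^1$, and the section $\eta$ does not vanish on this fibre. For $(a,b)$ outside finitely many lines, the fibre is reduced and avoids $D$. Then $(\xi,\eta)$ is regular.

Given $(a,b)$, the form $\eta$ is unique up to a multiple of $\xi$. By lemma \ref{elem}(a) and (b), the class $\Omega^{[k]}_{g,n}(\xi,\eta;\phi)$ is thus a function of $(a,b)$ alone, homogeneous of degree $k$.

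We first prove polynomiality, allowing marked points. We then identify the values on the two axes. Finally we take degrees.

\subsection{Theorems}

\begin{theorem}\label{poly}
Let $g\ge1$ and $\phi_1,\dots,\phi_n\in H^0(\Sigma,K_\Sigma(D))$. For each $p\in D_1$, let $N_p$ be any homogeneous polynomial of degree $\chi$ with $N_p(\beta_p,-\alpha_p)=1$. Then the component of dimension $k$ of
\begin{equation}\label{polyeq}
\Omega_{g,n}(\xi,\eta;\phi_1,\dots,\phi_n)+(-1)^g\lambda_g\sum_{p\in D_1}\frac{N_p(a,b)}{\alpha_pa+\beta_pb}\prod_{i=1}^n\Res_p\phi_i
\end{equation}
is a homogeneous polynomial of degree $k$ in $(a,b)$.
\end{theorem}

\begin{pf}
Fix any $(a_0,b_0)\ne(0,0)$, and choose $(a',b')$ as a holomorphic function of $(a,b)$ near this point. Let $\U$ be a union of small discs centred at the zeros of the section $a_0dx+b_0dy$ of $K_\Sigma(D)$. Since $\Sigma$ is compact, for $(a,b)$ near $(a_0,b_0)$ all the zeros of the section $\xi$ stay in a compact subset of $\U$. The section $\eta$ has no zero in $\U$. So $\eta$ dominates $\xi$ on $\U$, the ratios $\phi_i/\eta$ are holomorphic, and the divisor of $Q$ is $D\cap\U$. By theorem \ref{ext}, the completed class on $\U$ is holomorphic near $(a_0,b_0)$.

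We compare it with (\ref{polyeq}), one point $p$ of $D$ at a time.
\begin{itemize}
\item A multiple point of $D$ contributes to neither expression, since $g\ge1$.
\item If $p\in D_1$ is not in $\U$, then $\alpha_pa_0+\beta_pb_0\neq0$. Its term in (\ref{polyeq}) is holomorphic near $(a_0,b_0)$.
\item If $p\in D_1\cap\U$, then by (\ref{simple}) the two terms differ by a constant class times
\[
\frac{N_p(a,b)-(\alpha_pa'+\beta_pb')^{-\chi}}{\alpha_pa+\beta_pb}.
\]
The denominator vanishes on the line $(a,b)=\ell\,(\beta_p,-\alpha_p)$. There $1=ab'-a'b=\ell\,(\alpha_pa'+\beta_pb')$, so both terms of the numerator equal $\ell^\chi$. The quotient is holomorphic.
\end{itemize}

Thus (\ref{polyeq}) extends holomorphically to $\C^2\setminus\{0\}$, and to $\C^2$ by Hartogs' theorem. Its component of dimension $k$ is homogeneous of degree $k$; for the added term, this holds because $\lambda_g$ has dimension $\chi-1$. An entire function which is homogeneous of degree $k$ is a homogeneous polynomial of degree $k$.
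\end{pf}

\begin{pf}[proof of theorem \ref{main}]
The polynomials $N_p$ of (\ref{Lg}) satisfy $N_p(\beta_p,-\alpha_p)=1$. So (\ref{maineq}) is the case $n=0$ of theorem \ref{poly}.

Exchange $x$ with $y$ and $a$ with $b$. This preserves $\xi$ and $\mathcal L_g$, and replaces $\eta$ by $-\eta$. Since $\chi$ is even, $\Omega_g$ is unchanged. This proves the first identity of (\ref{mainsym}).

Now take $a=1$, $\eta=dy$, and let $b\to0$. The points of $D_1$ at which $dx/dy$ vanishes are those with $\alpha_p=0$. Their terms in $\mathcal L_g(1,b)$ are exactly the residues (\ref{simple}). The other terms of $\mathcal L_g(1,b)$ tend to zero. By theorem \ref{ext}, the left hand side of (\ref{maineq}) tends to $\Ob_g(x,y)$.
\end{pf}

Reading off the coefficient $M^{(g)}_{0,k}$ gives the exchange formula.

\begin{corollary}
For $g\ge2$ and every $k$,
\begin{equation}\label{swap}
\Ob_g^{[k]}(y,x)=\frac1{k!}\,\frac{\partial^k}{\partial b^k}\Big(\Omega_g(dx+b\,dy,dy)+(-1)^g\mathcal L_g(1,b)\,\lambda_g\Big)^{[k]}\Big|_{b=0}.
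\end{equation}
\end{corollary}

The left hand side is computed near the poles of $dx/dy$. The right hand side uses only the data near its zeros, together with the residues $\alpha_p,\beta_p$.

For $k=0$ the term in $\lambda_g$ is absent, because $\lambda_g$ has dimension $2g-3>0$. Let $S_y$ be the set of double poles of $dy$ at which $dx$ is finite and non-zero. At such a point write $dy\sim-t_p\,dx/(x-x(p))^2$. Define $S_x$ and its numbers $t_p$ by exchanging $x$ and $y$. For meromorphic $x,y$ one has $t_p=\pm\Res_p y\,dx$.

\begin{corollary}\label{Fg}
For $g\ge2$, the zero-cycle $\Ob_g^{[0]}(x,y)$ is invariant under $x\leftrightarrow y$ and under $SL_2(\C)$. Suppose moreover that $(dx,dy)$ and $(dy,dx)$ are regular, and that $\alpha_p\beta_p\ne0$ for all $p\in D_1$ (an empty condition if $x,y$ are meromorphic). Then
\begin{equation}\label{regular}
\Ob_g(x,y)=\Omega_g(dx,dy)+C_g\sum_{p\in S_y}t_p^{2-2g},
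\end{equation}
and
\begin{equation}
F^{(g)}(x,y)-F^{(g)}(y,x)=\frac{{\rm B}_{2g}}{2g(2g-2)}\Big(\sum_{p\in S_x}t_p^{2-2g}-\sum_{p\in S_y}t_p^{2-2g}\Big).
\end{equation}
\end{corollary}

\begin{pf}
By theorem \ref{main}, $\Ob_g^{[0]}(x,y)=M^{(g)}_{0,0}=\Omega_g^{[0]}(\xi,\eta)$ for generic $(a,b)$. This gives the invariance.

If $(dx,dy)$ is regular, a zero of $dx/dy$ is either a branch point or a pole as in proposition \ref{pole}. Case (a) of that proposition is excluded by hypothesis. In (\ref{glue}) the poles therefore contribute only through graphs without edges, and only when they lie in $S_y$. This gives (\ref{regular}). Take degrees in it and in its analogue for $(y,x)$, and use (\ref{Fdeg}).
\end{pf}

For the curves of the 2-matrix model, $x$ and $y$ are meromorphic and have the same two poles. So $S_x=S_y=\emptyset$, and we recover (\ref{EOsym}). For a regular curve with some $\alpha_p=0$, the class $\Ob_g(x,y)$ is still explicit: it is the sum (\ref{glue}) with the additional vertices (\ref{tail1}) and (\ref{tail0}).

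\medskip\noindent
{\bf Example.} For $x=\log z$, $y=\log(1-z)$ on $\mathbb P^1$, the class is the triple Hodge class \cite{E1}:
\[
\Omega_g(\xi,\eta)=\frac1{abc}\prod_{r=a,b,c}\ \sum_{i=0}^g\lambda_i\,r^{g-i},\qquad c=-a-b .
\]
In genus $2$ we have $\mathcal L_2=b^2/a+a^2/b-ab/c$ and $\lambda_1^2=2\lambda_2$. The polynomial (\ref{maineq}) is
\[
-ab(a+b)-(a^2+ab+b^2)\,\lambda_1-(a+b)\,\lambda_2-\lambda_1\lambda_2 .
\]
Its value at $(1,0)$ can be checked independently. The form $dx$ has no zero, and $\Ob_2(x,y)$ comes from the point $z=1$ alone, where $\beta=1$, $\theta_0=\frac12$ and $\theta_1=\frac1{12}$. Formula (\ref{tail0}) gives $-\lambda_1-\lambda_2$ and a zero-cycle of degree $-7/69120$. The graph with two vertices (\ref{tail1}) adds $-5/69120$. The total degree is $-1/5760=-\int\lambda_1\lambda_2$.

\begin{remark}\rm
For $x=z^3/3$, $y=z$ and $\phi_i\in\{dz,z\,dz\}$, theorem \ref{poly} gives back Pixton's relations in genus $g\geq1$, by (\ref{airyeq}). So any proof of that theorem must use them or prove them.
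\end{remark}

\subsection{Additional properties}

The classes in (\ref{eyn}), whose degrees are the correlators, obey a similar rule in all genera. It has no term in $\lambda_g$.

\begin{theorem}
Let $g\ge0$ and $n\ge1$. Let $z_1,\dots,z_n\notin D$ be points where $dx/dy$ is unramified, and put $N=2(3g-3+n-k)+2$. Then
\begin{equation}
\prod_{i=1}^n\xi(z_i)^N\ \Omega^{[k]}_{g,n}\big(\xi,\eta;B(\cdot,z_1),\dots,B(\cdot,z_n)\big)
\end{equation}
is a homogeneous polynomial of degree $k+nN$ in $(a,b)$. In particular, its value at $(0,1)$ is the coefficient of $b^{k+nN}$ in its Taylor expansion at $(a,b)=(1,0)$.
\end{theorem}

\begin{pf}
Take the discs used in the proof of theorem \ref{poly}, and apply (\ref{glue}). In a disc which is not centred at one of the $z_i$, all insertions are holomorphic, and every vertex has at least one. So $\Omega=\Ob$ there, and the vertex is holomorphic in $(a,b)$.

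A disc centred at $z_i$ contains one simple branch point $q$, and $q-z_i$ is $\xi(z_i)$ times a unit. The coefficient of $u^j$ in $L_qB(\cdot,z_i)$ has a pole of order at most $2j+2$ at $q=z_i$. Only $j\le3g-3+n-k$ contributes. The product is thus holomorphic on $\C^2\setminus\{0\}$, and it is homogeneous of degree $k+nN$.
\end{pf}

Besides linear maps and $y\to y+R(x)$, the symplectic transformations considered in \cite{EO1} include changes of the coordinate $x$. They preserve $F^{(g)}$ but not $\Omega_g$. The class again varies polynomially, with the same degree. This statement is local.

\begin{theorem}\label{repar}
Let $(dx,dy)$ be regular, and let $\phi$ be holomorphic near the branch points. Near each branch point $q$, fix primitives $x,y$ and put $X=f_q(x)$, $Y=y/f_q'(x)$, where $f_q$ is holomorphic and $f_q'(x(q))\ne0$. Then $\Omega^{[k]}_{g,n}(dX,dY;\phi)$ is a homogeneous polynomial of degree $k$ in the derivatives $f_q^{(j)}(x(q))$, $j\ge1$.
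\end{theorem}

\begin{pf}
Homogeneity is lemma \ref{elem}(b). By (\ref{glue}) we may assume that there is one branch point, with $x(q)=0$ and $f=\sum_{j\geq1} f_jx^j$. By (\ref{def}), the class is a polynomial in $1/f_1$ and finitely many $f_j$. It is enough to show that it stays bounded as $f_1\to0$, when the other coefficients are fixed and $f_2\ne0$.

By the Morse lemma with a parameter, $f={\rm const}+(w-\tau)^2$. Here $w(x)$ is a coordinate vanishing at $x=0$, both $w$ and $\tau$ are holomorphic in $f_1$, and $\tau=0$ at $f_1=0$. Put $w=z^2$. By (\ref{glue}) we may use the standard kernel of $z$. From $Y\,dX=y\,dx$ we get $Y=\tilde y(z)/(z^2-\tau)$, where $\tilde y=\frac12\,y\,dx/dw$ is holomorphic in $(z,f_1)$ and $\tilde y'(0)\neq0$. After rescaling, $\tilde y'(0)=1$.

Replace $\tilde y$ by $z+s(\tilde y-z)$. The class becomes a polynomial in $s$. By lemma \ref{elem}(a) and (c), each derivative in $s$ is minus the push-forward of the class with one more insertion
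\[
\partial_sY\,dX=4z(\tilde y-z)\,dz ,
\]
which is holomorphic in $(z,f_1)$. So we may assume that $\tilde y=z$ and that the insertions are monomials. This case is lemma \ref{quartic} of appendix B.
\end{pf}

\begin{remark}\label{false}\rm
Theorems \ref{main} and \ref{repar} concern the linear spaces of Hamiltonians $\{ax+by\}$ and $\{f(x)\}$. In each of them the flows commute. One might hope that $\Omega^{[k]}_g$ is polynomial on every linear space of Hamiltonians, but this is false. Take $x=z^3/3-z$ and $y=z$ on $\mathbb P^1$, and the Darboux coordinates $X=x+b\,y^4/4$, $Y=y$. The branch points are the roots of $bq^3+q^2-1$, and (\ref{top}) gives
\[
\Omega_2^{[3]}(dX,dY)=\sum_q(3bq^2+2q)\,[\Mb_2]=\frac1b\,[\Mb_2].
\]
\end{remark}

\section{Conclusion}

Up to an explicit multiple of $\lambda_g$, the $k$-dimensional part of the class of a compact spectral curve is a polynomial of degree $k$ on the plane spanned by $dx$ and $dy$. The symmetry of $F^{(g)}$ for $g\geq2$ is the statement that a polynomial of degree $0$ is constant. The unstable invariants $F^{(0)}$ and $F^{(1)}$ are not covered.

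We leave two questions open.

$\bullet$ For toric mirror curves, the mixed classes should be coefficients of equivariant Gromov--Witten classes. Do they come from a virtual class for a general curve, for instance when $dx$ and $dy$ are both holomorphic?

$\bullet$ In remark \ref{false}, the pole is caused by a branch point escaping to infinity. For which spaces of non-commuting Hamiltonians does polynomiality survive? The first case to decide is that of all polynomials of degree at most $2$.

\appendix

\section{The two elementary collisions}

Let $\xi=x'(w)\,dw$, and let $B$ be the standard kernel of $w$. Then
\begin{equation}\label{edge}
(u+u')\,E_{qq'}(u,u')=\delta_{qq'}-L_q\otimes L_{q'}\Big(\frac{x'(w)-x'(w')}{w-w'}\,dw\,dw'\Big).
\end{equation}
To see this, write $E_{qq'}=L_q\otimes L_{q'}(d_wd_{w'}H)$, with $H=\log(w-w')$ for $q\ne q'$ and $H=\log\frac{w-w'}{\zeta-\zeta'}$ for $q=q'$. By $L_q(f\xi)=uL_q(df)$, the left hand side is $L_q\otimes L_{q'}$ applied to $\xi(w)\,d_{w'}H+\xi(w')\,d_wH$. The term $\log(w-w')$ gives the difference quotient. The term $-\log(\zeta-\zeta')$ gives $d\zeta\,d\zeta'$, whose transform is $1$.

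\medskip
Let
\[
A_0(T)=\sum_{m\ge0}\frac{(6m)!}{(2m)!(3m)!}(-T)^m,\qquad A_1(T)=\sum_{m\ge0}\frac{1+6m}{1-6m}\,\frac{(6m)!}{(2m)!(3m)!}(-T)^m .
\]
For $J=(j_1,\dots,j_n)\in\{0,1\}^n$, form a sum over stable graphs as in (\ref{def}), with a sign $\sigma=\pm1$ at each vertex in place of a branch point. Give a vertex the weight $(2\sigma)^{g_v-1}\K_{g_v,n_v}[A_0(\sigma u)]$, a leg the weight $\sigma^{j_i}A_{j_i}(\sigma\psi_i)$, and an edge the weight
\[
\frac{\sigma+\sigma'-\sigma A_1(\sigma\psi)A_0(\sigma'\psi')-\sigma'A_0(\sigma\psi)A_1(\sigma'\psi')}{\psi+\psi'} .
\]
Call $R^\nu_{g,J}$ the part of codimension $\nu$. It is $2^g$ times the class $\mathcal R^\nu_{g,J}$ of \cite{PPZ}, where $\K[F]$ is written $\kappa(T-TF(T))$. {\em Pixton's relations} state that
\begin{equation}\label{pixton}
R^\nu_{g,J}=0\qquad\text{if}\quad 3\nu>g-1+\textstyle\sum_i j_i .
\end{equation}
They are proved in cohomology in \cite[Theorem 1]{PPZ}, and in the Chow ring in \cite[Theorem 1]{J1}.

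\begin{lemma}\label{airy}
Let $\xi=(w^2-\tau)dw$ and $\eta=dw$, with the standard kernel and monomial insertions. Then $\Ob_{g,n}=\Omega_{g,n}$ is holomorphic at $\tau=0$.
\end{lemma}

\begin{pf}
By lemma \ref{elem}(a), the insertion $w^j(w^2-\tau)dw$ may be replaced by $j\psi\,w^{j-1}dw$. So we may assume that $\phi_i=w^{j_i}dw$ with $j_i\in\{0,1\}$.

The branch points are $q=\sigma\rho$, where $\rho^2=\tau$. With $v=w-q$, a primitive of $\xi$ is $qv^2+v^3/3$. Expanding $e^{-v^3/3u}$ against the Gaussian weight $e^{-qv^2/u}$ gives
\[
L_q(w^jdw)=(2q)^{-1/2}\,q^j\,A_j\Big(\frac{-u}{576\,q^3}\Big),\qquad j=0,1 .
\]
In (\ref{edge}) the difference quotient is $w+w'$, and $2q\,\delta_{qq'}=q+q'$. Collect the powers of $(2q)^{1/2}$ at the vertices, where they give $(2q)^{g_v-1}$. The part of codimension $\nu$ of (\ref{def}) is then
\begin{equation}\label{airyeq}
(-576)^{-\nu}\ \rho^{\,g-1+\sum_ij_i-3\nu}\ R^\nu_{g,J}.
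\end{equation}
By (\ref{pixton}) this is bounded as $\tau\to0$. It is single valued in $\tau$, hence holomorphic.
\end{pf}

Next let $S(T)=\sum_{j\ge1}\frac{{\rm B}_{2j}}{2j(2j-1)}T^{2j-1}$. Consider the sum over stable graphs with vertex weight $\K_{g_v,n_v}[e^{S}]$, leg weight $e^{S(\psi_i)}$ and edge weight $(1-e^{S(\psi)+S(\psi')})/(\psi+\psi')$. {\em Mumford's formula} \cite{Mu} states that it equals $\sum_{i=0}^g(-1)^i\lambda_i$. For this form of the formula, see \cite[Corollary 4]{JPPZ} with $r=1$.

\begin{lemma}\label{gamma}
Let $\xi=(w-\tau)dw/w$ and $\eta=dw/w$, with the standard kernel. For $m_1,\dots,m_n\ge0$, the class $\Ob_{g,n}(w^{m_1}\eta,\dots,w^{m_n}\eta)$ equals
\begin{equation}
\frac1\tau\Big(\sum_{l=0}^g(-1)^l\lambda_l\,\tau^{g-l}\ \prod_{i=1}^n\prod_{j=0}^{m_i-1}(\tau+j\psi_i)-(-1)^g\lambda_g\prod_{i=1}^n\delta_{m_i,0}\Big).
\end{equation}
This is a polynomial in $\tau$.
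\end{lemma}

\begin{pf}
The only branch point is $q=\tau$. With $w=\tau e^{v}$ we have $\xi=\tau\,d(e^v-v)$ and $\eta=dv$. Stirling's expansion of $\Gamma(\tau/u)$ gives $L_q\eta=\tau^{-1/2}e^{S(u/\tau)}$. The identity $L_q(w^m\xi)=uL_q(d(w^m))$ gives
\[
L_q(w^{m+1}\eta)=(\tau+mu)\,L_q(w^m\eta).
\]
In (\ref{edge}) the difference quotient is $\tau/(ww')$, so $(u+u')E_{qq}=1-e^{S(u/\tau)+S(u'/\tau)}$. Mumford's formula now gives the first term. The second is the term added in (\ref{comp}), since $\Res_0\xi=-\tau$. The bracket vanishes at $\tau=0$.
\end{pf}

\section{Lemma: a degenerate change of the coordinate \texorpdfstring{$x$}{x}}

\begin{lemma}\label{quartic}
Let $X=(z^2-\tau)^2$ and $Y=z/(z^2-\tau)$, with the standard kernel of $z$ and a polynomial insertion $\phi$. The class $\Omega_{g,n}(dX,dY;\phi)$, computed with the single branch point $z=0$, is holomorphic at $\tau=0$.
\end{lemma}

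\begin{pf}
We introduce a second parameter $\gamma$, and put
\[
h_\pm=z^2\pm\gamma z-\tau,\qquad X=h_+h_-,\qquad \eta=\frac{dh_+}{\gamma\,h_+}.
\]
The only possible zero of $\eta$ is $z=-\gamma/2$. There $h_+=-(\gamma^2+4\tau)/4$ and $X'=-2\gamma h_+$. So if $\gamma(\gamma^2+4\tau)\ne0$, the form $\eta$ dominates $dX$ on a neighbourhood of the zeros of $X'h_+$. Let $G(\tau,\gamma)$ be the class $\Ob_{g,n}(dX,\eta;\phi)$ on this neighbourhood. By theorem \ref{ext} it is holomorphic for $\gamma(\gamma^2+4\tau)\ne0$. We extend it across the two missing curves.

\medskip
$\bullet$ {\bf Near $\gamma=0$, with $\tau\neq0$.} The zeros of $X'h_+$ form three groups: the point $0$, and two points near each of $\pm\sqrt\tau$. Apply (\ref{glue}) to these groups.

Near $\pm\sqrt\tau$, the data $(dX,\gamma\eta)$ form a family which includes $\gamma=0$. By scaling, a vertex there is $\gamma^{2g_v-2+n_v}$ times a holomorphic class, and it vanishes at $\gamma=0$. At the branch point $0$, lemma \ref{elem}(a) lets us replace $\eta$ by
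\[
\eta-\frac{dX}{2\gamma X}=d\Big(\frac1{2\gamma}\log\frac{h_+}{h_-}\Big).
\]
This is holomorphic in $\gamma$ and equals $dY$ at $\gamma=0$. So $G$ extends, and $G(\tau,0)$ is the class of the lemma.

\medskip
$\bullet$ {\bf Near $\gamma^2+4\tau=0$, with $\gamma\ne0$.} At the branch points near $0$ and $\gamma/2$ the pair stays regular. Near $-\gamma/2$ there are one simple branch point and the two zeros $p_\pm$ of $h_+$. There we can write
\[
X=\frac{\zeta^2}2-c,\qquad \eta=\frac{dX}{\gamma X}+\theta,\qquad \theta=-\frac{dh_-}{\gamma\,h_-}.
\]
The form $\theta$ is holomorphic and non-zero, and $p_\pm$ are the points $\zeta=\pm\sqrt{2c}$. By (\ref{glue}), it is enough to show that the class of this group of three points extends to $c=0$, for holomorphic insertions and the standard kernel $B_0$ of $\zeta$.

Apply (\ref{glue}) again to separate the three points, using the standard kernel of $X$ at $p_\pm$. By proposition \ref{pole}(a), a vertex at $p_\pm$ has at most one half-edge. The formula (\ref{tail1}) is the same at both points, with $w=X$ and $\beta=1/\gamma$. So the sum over the two positions of such a vertex depends only on the trace of its insertion under $\zeta\mapsto-\zeta$. For an edge, this trace is
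\[
B_0(\zeta,\zeta')+B_0(-\zeta,\zeta')=\frac{dX(\zeta)\,dX(\zeta')}{(X(\zeta)-X(\zeta'))^2}.
\]
If the other end of the edge is the branch point $q$, this is killed by $L_q$. If the other end is $p_+$ or $p_-$, it is cancelled by the subtraction in (\ref{glue}). Hence the graphs with an edge at $p_\pm$ add up to zero.

Two kinds of terms remain. The first is the class of the branch point alone. In it $\eta$ may be replaced by $\theta$, so it is holomorphic at $c=0$. The second is the sum of the isolated vertices (\ref{tail1}) or (\ref{tail0}) at $p_+$ and $p_-$. It involves only $\gamma$ and the Taylor coefficients at $X=0$ of the trace of $\phi$ or of $\theta$. Such a trace has the form $F(\zeta^2)\,\zeta\,d\zeta=F(2X+2c)\,dX$ with $F$ holomorphic. So this term is also holomorphic at $c=0$.

\medskip
Thus $G$ is holomorphic on $\C^2\setminus\{0\}$, and on $\C^2$ by Hartogs' theorem. Its restriction to $\gamma=0$ gives the lemma.
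\end{pf}

\end{document}
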